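\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[Stochastic integrability in UMD spaces]
{Stochastic integrability in UMD spaces and the Kunita--Watanabe projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Veraar and Yaroslavtsev
which describes the processes that can be integrated, in a UMD space, against a
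cylindrical continuous local martingale. We obtain all three equivalent
conditions and the two-sided estimate for every $0<p<\infty$. The proof uses no
time change, no Brownian representation and no earlier theory of vector-valued
stochastic integration. One lemma on Rademacher sums in finite dimensions yields
both the estimate and the approximation by elementary processes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cylindrical local martingales are a common model for the noise in a stochastic
PDE, and to solve such an equation one has to know which operator-valued
processes can be integrated against them. Let $M$ be a cylindrical continuous
local martingale on a Hilbert space $H$, with quadratic variation $[[M]]$ and
covariance density $Q_M$, and let $X$ be a UMD space. Veraar and Yaroslavtsev
\cite[Theorem 4.1]{VY} proved that three properties of an $\calL(H,X)$-valued
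process $\Phi$ are equivalent: its integral $\zeta$ exists as a limit of
elementary integrals; $\zeta$ exists in a weak sense and has bounded paths; almost
every path of $\Phi Q_M^{1/2}$ is $\gamma$-radonifying. They also proved that
\begin{equation}\label{eq:intro}
\E\sup_{t\geq0}\|\zeta(t)\|^p\eqsim_{p,X}
\E\|\Phi Q_M^{1/2}\|^p_{\gamma(L^2(\R_+,[[M]];H),X)},\qquad 0<p<\infty.
\end{equation}
Our purpose is to derive this result, Theorem \ref{main} below, directly from
the definition of the UMD property.

For cylindrical Brownian motion the theory is due to van Neerven, Veraar and Weis
\cite{NVW}, who built on work of Garling \cite{Gar} and McConnell \cite{MC}.
Real-valued continuous local martingales were treated as integrators in
\cite{Ver}. The proof in \cite{VY} is a reduction to the Brownian case, in a form
assembled from \cite{NVW,OV,CV}. It changes time, applies the representation
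theorem of Ondrej\'at \cite{Ond} on an enlarged probability space, and carries each
of the three properties back and forth. As $Q_M$ may be degenerate, the way back
needs a lemma on measurable selections of partial inverses.

Later Yaroslavtsev \cite{YBDG} proved Burkholder--Davis--Gundy inequalities for
all local martingales in a UMD space. These give another route to
\eqref{eq:intro} once $\zeta$ is known to be an $X$-valued local martingale, and
this is the work closest to ours. From it we take the plan of randomizing the
increments along a partition, the Gaussian characteristic $\gamma(V)$, and the
use of finite dimensional quotients. In \cite{YBDG} signs are turned into
Gaussian variables by finite cotype and the Maurey--Pisier theorem. For us the
classical device of the central limit theorem is enough.

The main simplification concerns the approximation by elementary processes.
In \cite{NVW,VY} the integrand is approximated in the $\gamma$-norm. We
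approximate the terminal value of the integral instead. After stopping, this is
an element of $L^2(\Omega;X)$, hence a limit of simple functions. To these we apply
the orthogonal projection $P$ of $L^2(\Omega)$ onto the closed space of scalar
stochastic integrals, which goes back to Kunita and Watanabe \cite{KuW}. The only
point to check is that
\begin{equation}\label{eq:introP}
\|Pf\|_{L^2(\Omega;X)}\lesssim_X\|f\|_{L^2(\Omega;X)}.
\end{equation}
Adaptedness of the approximations is then automatic, $Q_M$ is never inverted, and
the norm continuity of $\zeta$ follows at the same time. The bound
\eqref{eq:introP} can also be read off from the weak differential subordination
estimates in \cite{YDec,YBDG}; our contribution is its use for approximation and an
elementary proof. No result from the papers on vector-valued martingales and
integration mentioned above enters the argument. We rely on real-valued stochastic
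calculus and on the textbook facts recalled in Section \ref{sec:prel}.

\medskip

Outline:
\begin{itemize}
\item Section \ref{sec:prel} fixes the setting.
\item Section \ref{sec:fin} contains the lemma on Rademacher sums and the
estimates in finite dimensions.
\item Section \ref{sec:char} contains the proofs of \eqref{eq:introP} and of the
characterization.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

All spaces are real. As in \cite[Section 4]{VY}, $H$ is a separable Hilbert space
and $X$ is a separable Banach space. The filtration $(\F_t)_{t\geq0}$ on
$(\Omega,\F,\P)$ satisfies the usual conditions. Martingales are taken
c\`adl\`ag, stopping times may be infinite, and convergence in $L^0$ is
convergence in probability. For a process $Z$ we put
$Z^\star_t=\sup_{s\leq t}\|Z_s\|$. A second probability space $(\Omega',\P')$
carries a Rademacher sequence $(r_k)$ and a standard Gaussian sequence
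$(\gamma_k)$. Subscripts on $\lesssim$ and $\eqsim$ list what the constants may
depend on.

We often use the following case of Jensen's inequality: if $\xi$ and $\eta$ are
independent square integrable random vectors and $\eta$ is centered, then
\begin{equation}\label{eq:jensen}
\E'\|\xi\|^2\leq\E'\|\xi+\eta\|^2 .
\end{equation}

\subsection{$\gamma$-radonifying operators}
Let $K$ be a separable Hilbert space with orthonormal basis $(e_k)$. The space
$\gamma(K,X)$ consists of those $R\in\calL(K,X)$ for which $\sum_k\gamma_kRe_k$
converges in $L^2(\Omega';X)$, and $\|R\|_{\gamma(K,X)}$ is the norm of the sum.
It is independent of the basis and dominates $\|R\|$ (see
\cite[Chapter 9]{HNVW2}).

Let $E$ be a finite dimensional normed space. For $a,b\in E$ let $a\otimes b$ be
the bilinear form $(x^*,y^*)\mapsto\lb a,x^*\rb\lb b,y^*\rb$ on $E^*$. Given a
symmetric nonnegative bilinear form $V$ on $E^*$, let $G_V$ be a centered Gaussian
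vector in $E$ with covariance $V$, and put
\[
\gamma(V)=(\E'\|G_V\|^2)^{1/2}.
\]
In coordinates one can take $G_V=V^{1/2}(\gamma_1,\ldots,\gamma_{\dim E})$, so
$\gamma(V)$ is continuous in $V$. It is nondecreasing in $V$ by
\eqref{eq:jensen}. Comparing covariances we see that for $R\in\calL(K,E)$,
\begin{equation}\label{eq:gammaR}
\|R\|_{\gamma(K,E)}=\gamma(V),\quad\text{where }
V(x^*,y^*)=\lb R^*x^*,R^*y^*\rb_K .
\end{equation}
The Kahane--Khintchine inequality \cite[Theorem 6.2.6]{HNVW2} gives
$\E'\|G_V\|^q\eqsim_q\gamma(V)^q$ for $1<q<\infty$.

\subsection{The UMD property}
That $X$ is a \emph{UMD space} means that for each $q\in(1,\infty)$ a change of
signs in a finite martingale difference sequence $(d_k)$ in $L^q(\Omega;X)$
increases the norm of $\sum_kd_k$ by at most a fixed factor. The best factor is
denoted by $\beta_{q,X}$. A change of signs is its own inverse, so averaging gives
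\begin{equation}\label{eq:umd}
\beta_{q,X}^{-q}\,\E\Big\|\sum_kd_k\Big\|^q\leq
\E\E'\Big\|\sum_kr_kd_k\Big\|^q\leq\beta_{q,X}^q\,\E\Big\|\sum_kd_k\Big\|^q .
\end{equation}
We need three standard facts, for which we refer to
\cite[Chapters 3 and 4]{HNVW1}. If $E$ is a closed subspace or a quotient of $X$,
then $\beta_{q,E}\leq\beta_{q,X}$. UMD spaces are reflexive. In a reflexive space
every $L^2$-bounded martingale converges in $L^2$.

\subsection{Cylindrical martingales and scalar stochastic integrals}
\label{subsec:scalar}
An element $M$ of the class $\mathcal M^{\rm loc}_{\rm var}(H)$ of \cite{VY} is a
linear map from $H$ to the real continuous local martingales such that the random
measures $\mathrm d[Mh]$, $\|h\|=1$, have a locally finite least upper bound
$\mathrm d[[M]]$. The process $Q_M$ is defined by
\begin{equation}\label{eq:QM}
[Mg,Mh]_t=\int_0^t\lb Q_Mg,h\rb\ud[[M]],\qquad g,h\in H.
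\end{equation}
These objects are the data of Theorem \ref{main}. The proof works for any pair
$([[M]],Q_M)$ satisfying \eqref{eq:QM} in which, as here, $[[M]]$ is continuous,
adapted, nondecreasing and zero at time zero, and $Q_M$ is a strongly progressive
process of positive self-adjoint contractions. An operator-valued process $\Phi$
is called \emph{strongly progressive} if $\Phi h$ is progressively measurable for
all $h\in H$. By polynomial approximation, $Q_M^{1/2}$ is strongly progressive too.

From now on $K=K(\omega)$ is the separable Hilbert space
$L^2(\R_+,[[M]](\omega);H)$. Let $\Lambda$ be the space of progressive $H$-valued
processes $\phi$ for which the random variable
\[
|\phi|_M:=\|Q_M^{1/2}\phi\|_K
\]
is a.s.\ finite. Each $\phi\in\Lambda$ has an integral
$\phi\cdot M=\int_0^\cdot\phi\ud M\in L^0(\Omega;C_b(\R_+))$. It is a continuous
local martingale starting at zero, it is linear in $\phi$, and for
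$\phi,\psi\in\Lambda$ and every stopping time $\tau$,
\begin{equation}\label{eq:bracket}
[\phi\cdot M,\psi\cdot M]_t=\int_0^t\lb Q_M\phi,\psi\rb\ud[[M]],\qquad
(\phi\cdot M)^\tau=(\one_{[0,\tau]}\phi)\cdot M .
\end{equation}
Continuous local martingales $N^n$ starting at zero satisfy
$(N^n)^\star_\infty\to0$ in $L^0$ if and only if $[N^n]_\infty\to0$ in $L^0$
\cite[Proposition 17.6]{Kal}. Thus
\begin{equation}\label{eq:homeo}
(\phi_n\cdot M)^\star_\infty\to0\ \text{ in }L^0
\quad\Longleftrightarrow\quad |\phi_n|_M\to0\ \text{ in }L^0 .
\end{equation}

For completeness we recall the usual construction. For
$\phi=\one_{(s,t]\times B}h$ with $s<t<\infty$ and $B\in\F_s$ one sets
$\phi\cdot M=\one_B((Mh)_{t\wedge\cdot}-(Mh)_{s\wedge\cdot})$. Finite sums of such
processes are called \emph{elementary}. For them the first identity in
\eqref{eq:bracket} follows from \eqref{eq:QM}. The integral and this identity
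extend to $\Lambda$ by continuity, and the second identity holds because the
difference of its two sides has zero quadratic variation. What is needed for the
extension is that each $\phi\in\Lambda$ admits elementary $\phi_n$ with
$|\phi-\phi_n|_M\to0$ in $L^0$. By truncation we may assume that $\phi$ is bounded
and vanishes after a time $T$. Consider the finite measure
$\mu(C)=\E\int_0^T\one_Ce^{-[[M]]}\ud[[M]]$ on the progressive sets. If
$\psi\in L^2(\mu;H)$ is orthogonal to the elementary processes, then each
$\int_0^{\cdot\wedge T}\lb\psi,h\rb e^{-[[M]]}\ud[[M]]$ is a continuous martingale
of finite variation, whence $\psi=0$. So there are elementary $\phi_n$, vanishing
after $T$, with
$\E\big(e^{-[[M]]_T}|\phi-\phi_n|_M^2\big)\leq\|\phi-\phi_n\|^2_{L^2(\mu;H)}\to0$.

\section{Continuous martingales in finite dimensions}\label{sec:fin}

In this section $E$ is a finite dimensional normed space.

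\subsection{Rademacher sums}
The first part of the next lemma is the central limit theorem, and it will give
\eqref{eq:intro}. The second part will give \eqref{eq:introP}. Note that the vectors
$b_{nk}$ need not be small.

\begin{lemma}\label{lem:clt}
For each $n\geq1$ let $(a_{nk})_k$ and $(b_{nk})_k$ be finite sequences in $E$ of
the same length. Suppose that $\max_k\|a_{nk}\|\to0$ and
$\sum_ka_{nk}\otimes a_{nk}\to V$ as $n\to\infty$.
\begin{enumerate}
\item For all $q\in(1,\infty)$ we have
$\E'\|\sum_kr_ka_{nk}\|^q\to\E'\|G_V\|^q$.
\item If $\sum_ka_{nk}\otimes b_{nk}\to0$, then
$\gamma(V)^2\leq\liminf_n\E'\|\sum_kr_k(a_{nk}+b_{nk})\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Since $\log\cos u=-u^2/2+O(u^4)$, the characteristic functions
$\prod_k\cos\lb a_{nk},x^*\rb$ tend to $e^{-V(x^*,x^*)/2}$. So the sums converge to
$G_V$ in distribution. By Khintchine's inequality in each coordinate they are
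bounded in $L^{2q}(\Omega';E)$, and therefore their $q$-th moments converge.

(2): Passing to a subsequence, we may assume that the lower limit is a finite
limit. Comparison with a Euclidean norm shows that $\sum_k\|a_{nk}+b_{nk}\|^2$ and
$\sum_k\|a_{nk}\|^2$ are bounded, so $\sum_k\|b_{nk}\|^2\leq C$ for some $C$. Put
\[
\delta_n=\max_k\|a_{nk}\|^{1/2},\qquad I_n=\{k:\|b_{nk}\|\leq\delta_n\}.
\]
For $k\notin I_n$ we have $\|a_{nk}\|\leq\delta_n\|b_{nk}\|$, and hence
\[
\sum_{k\notin I_n}\big(\|a_{nk}\|^2+\|a_{nk}\|\,\|b_{nk}\|\big)
\leq C(\delta_n^2+\delta_n)\to0 .
\]
Along a further subsequence $\sum_{k\in I_n}b_{nk}\otimes b_{nk}$ converges to a
nonnegative form $W$. Then (1) applies to $(a_{nk}+b_{nk})_{k\in I_n}$, with limit
form $V+W$. Consequently, by \eqref{eq:jensen},
\begin{align*}
\gamma(V)^2\leq\gamma(V+W)^2
&=\lim_n\E'\Big\|\sum_{k\in I_n}r_k(a_{nk}+b_{nk})\Big\|^2\\
&\leq\lim_n\E'\Big\|\sum_kr_k(a_{nk}+b_{nk})\Big\|^2.\qedhere
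\end{align*}
\end{proof}

We will apply the lemma pathwise, as follows. Let $Z$ and $L$ be $E$-valued
martingales, with $Z$ continuous and $Z_0=0$. Write $[Z,L]_t$ for the bilinear
form $(x^*,y^*)\mapsto[\lb Z,x^*\rb,\lb L,y^*\rb]_t$, and $[Z]=[Z,Z]$. Let $a_{nk}$
and $b_{nk}$ be the increments of $Z$ and $L$ over the partition of $[0,T]$ into
$2^n$ equal intervals. Sums of products of increments converge in probability to
the covariation \cite[Theorem II.23]{Prot}. So along a nonrandom subsequence,
almost surely,
\begin{equation}\label{eq:incr}
\max_k\|a_{nk}\|\to0,\qquad\sum_ka_{nk}\otimes a_{nk}\to[Z]_T,\qquad
\sum_ka_{nk}\otimes b_{nk}\to[Z,L]_T .
\end{equation}

\subsection{Two-sided estimates}
Let $X$ be a UMD space and let $E$ be a finite dimensional subspace or quotient of
$X$. Let $Z$ be a continuous $E$-valued local martingale with $Z_0=0$, and put
$\Gamma_t(Z)=\gamma([Z]_t)$. Both $Z^\star$ and $\Gamma(Z)$ are continuous,
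adapted and nondecreasing, and start at zero. Their values at $t=\infty$ are
defined as limits.

\begin{proposition}\label{prop:bdg}
For every $q\in(1,\infty)$ and every stopping time $\tau$,
\[
\E(Z^\star_\tau)^q\eqsim_{q,X}\E\,\Gamma_\tau(Z)^q .
\]
\end{proposition}

\begin{proof}
By monotone convergence it suffices to treat $Z$ stopped at
$\tau\wedge T\wedge\inf\{t:\|Z_t\|\geq T\}$ for $T>0$. So assume that $Z$ is
bounded and $\tau=T$. Let $\rho_n=\E'\|\sum_kr_ka_{nk}\|^q$, with $a_{nk}$ as in
\eqref{eq:incr}. By \eqref{eq:umd},
\[
\beta_{q,X}^{-q}\E\|Z_T\|^q\leq\E\rho_n\leq\beta_{q,X}^q\E\|Z_T\|^q ,
\]
and by \eqref{eq:umd} with exponent $2q$ the sequence $(\rho_n)$ is bounded in
$L^2(\Omega)$. Along the subsequence in \eqref{eq:incr}, Lemma \ref{lem:clt}(1)
gives $\rho_n\to\E'\|G_{[Z]_T}\|^q$ a.s., and hence in $L^1(\Omega)$. The
inequalities of Kahane--Khintchine and Doob complete the proof.
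\end{proof}

Small exponents and a.s.\ finiteness will be handled by the stopping argument of
Lenglart \cite{Len}. See \cite{BY} for related tail estimates for tangent
processes.

\begin{corollary}\label{cor:tail}
Let $q\in(1,\infty)$, and let $A$ and $B$ be the random variables
$Z^\star_\infty$ and $\Gamma_\infty(Z)$, in either order. Then
\begin{equation}\label{eq:tail}
\P(A>u)\leq C_{q,X}u^{-q}\,\E(B\wedge v)^q+\P(B>v),\qquad u,v>0 .
\end{equation}
\end{corollary}

\begin{proof}
Let $(A_t)$ and $(B_t)$ be the corresponding processes and
$\tau=\inf\{t:B_t>v\}$. Then $B_\tau\leq B\wedge v$, and $\tau=\infty$ on
$\{B\leq v\}$. Thus $\P(A>u)\leq u^{-q}\E A_\tau^q+\P(B>v)$, and Proposition
\ref{prop:bdg} applies.
\end{proof}

\section{Stochastic integration in UMD spaces}\label{sec:char}

\subsection{Characterization of stochastic integrability}
An $\calL(H,X)$-valued process is \emph{elementary progressive} if it has the form
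$h\mapsto\sum_{i=1}^N\lb\phi_i,h\rb x_i$ with $\phi_i$ elementary and $x_i\in X$.
Its integral is $\sum_{i=1}^N(\phi_i\cdot M)x_i$. Following \cite{VY}, we say that
$\Phi Q_M^{1/2}\in\gamma(K,X)$ a.s.\ if for almost every $\omega$ there is an
operator $R(\omega)\in\gamma(K(\omega),X)$ such that for each $x^*\in X^*$,
\begin{equation}\label{eq:rep}
R^*x^*=Q_M^{1/2}\Phi^*x^*\quad\text{in $K$, almost surely.}
\end{equation}
The $\gamma$-norm of $\Phi Q_M^{1/2}$ is then that of $R$. The null set in
\eqref{eq:rep}, like the one in the hypothesis below, may depend on $x^*$.

\begin{theorem}[Veraar--Yaroslavtsev]\label{main}
Suppose that $X$ is a UMD space and $M\in\mathcal M^{\rm loc}_{\rm var}(H)$. Let
$\Phi:\R_+\times\Omega\to\calL(H,X)$ be strongly progressive, and assume that for
each $x^*\in X^*$ one has $Q_M^{1/2}\Phi^*x^*\in L^2(\R_+,[[M]];H)$ a.s. Then each
of the conditions below implies the other two.
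\begin{enumerate}
\item There are elementary progressive processes $\Phi_n$ and a process $\zeta$
with
\begin{enumerate}
\item[(i)] $Q_M^{1/2}\Phi_n^*x^*\to Q_M^{1/2}\Phi^*x^*$ in
$L^0(\Omega;L^2(\R_+,[[M]];H))$ for each $x^*\in X^*$;
\item[(ii)] $\int_0^\cdot\Phi_n\ud M\to\zeta$ in $L^0(\Omega;C_b(\R_+;X))$.
\end{enumerate}
\item There is an $X$-valued process $\zeta$ with a.s.\ bounded paths such that for
each $x^*\in X^*$,
\[
\lb\zeta,x^*\rb=\int_0^\cdot\Phi^*x^*\ud M\quad\text{in }L^0(\Omega;C_b(\R_+)).
\]
\item Almost surely, $\Phi Q_M^{1/2}\in\gamma(L^2(\R_+,[[M]];H),X)$.
\end{enumerate}
When they hold, the processes $\zeta$ in {\rm(1)} and {\rm(2)} are
indistinguishable, and \eqref{eq:intro} holds for every $p\in(0,\infty)$.
\end{theorem}

Before turning to the proof we establish the approximation result that leads from
(2) to (1).

\subsection{The Kunita--Watanabe projection}
Let
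\[
S_0=\{(\phi\cdot M)_\infty:\phi\in\Lambda,\ \E|\phi|_M^2<\infty\},
\]
let $S$ be its closure in $L^2(\Omega)$, and let $P$ be the orthogonal projection
onto $S$. On finite sums $f=\sum_if_ix_i$ with $f_i\in L^2(\Omega)$ and $x_i\in X$
we let $P$ act by $Pf=\sum_i(Pf_i)x_i$.

\begin{proposition}\label{prop:proj}
Let $X$ be a UMD space. Then \eqref{eq:introP} holds for all simple
$f:\Omega\to X$. Moreover, if $\xi\in L^2(\Omega;X)$ satisfies
$\lb\xi,x^*\rb\in S$ for all $x^*\in X^*$, then $\xi$ lies in the closure of
$S_0\otimes X$ in $L^2(\Omega;X)$.
\end{proposition}

\begin{proof}
For $\eta\in S$ the martingale $\eta_t=\E(\eta|\F_t)$ is continuous, starts at zero,
and satisfies $\eta_\tau\in S$ for all stopping times $\tau$. Indeed, this holds on
$S_0$ by \eqref{eq:bracket} and passes to the closure by Doob's inequality.

Let $f$ be simple and let $E\subseteq X$ be the span of its values. Put
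\[
Z_t=\E(Pf|\F_t),\qquad L_t=\E(f-Pf|\F_t),
\]
and denote coordinates in a basis of $E$ by superscripts. The martingale $Z$ is
continuous, while $L$ may jump. For every bounded stopping time $\tau$ we have
$Z^i_\tau\in S$, so
\[
\E(Z^i_\tau L^j_\tau)=\E\big(Z^i_\tau(f^j-Pf^j)\big)=0 .
\]
Thus $Z^iL^j$ is a martingale and $[Z^i,L^j]$ is a local martingale. The latter has
finite variation, and it is continuous because $Z$ is. Hence $[Z,L]=0$.

Fix $T>0$ and take $a_{nk},b_{nk}$ along the subsequence in \eqref{eq:incr}. Using
Proposition \ref{prop:bdg}, then Lemma \ref{lem:clt}(2) with Fatou's lemma, and
then \eqref{eq:umd}, we find
\begin{align*}
\E\|Z_T\|^2\lesssim_X\E\,\gamma([Z]_T)^2
&\leq\liminf_n\E\E'\Big\|\sum_kr_k(a_{nk}+b_{nk})\Big\|^2\\
&\leq\beta_{2,X}^2\,\E\big\|\E(f|\F_T)-\E(f|\F_0)\big\|^2
\leq4\beta_{2,X}^2\,\E\|f\|^2 .
\end{align*}
Letting $T\to\infty$ proves \eqref{eq:introP}.

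Given $\xi$, choose simple $f_n\to\xi$ in $L^2(\Omega;X)$. By \eqref{eq:introP} the
elements $Pf_n\in S\otimes X$ converge in $L^2(\Omega;X)$. For each $x^*$ we have
$\lb Pf_n,x^*\rb=P\lb f_n,x^*\rb\to\lb\xi,x^*\rb$, so their limit is $\xi$.
Finally, $S_0\otimes X$ is dense in $S\otimes X$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first show that (2) and (3) each say that a certain random variable is a.s.\
finite, and we compare these two variables by Corollary \ref{cor:tail}. Condition
(1) is treated last.

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $\Phi^*x^*\in\Lambda$ for all $x^*\in X^*$. Since $X$ is
separable and reflexive, $X^*$ is separable.

\smallskip
\textit{Step 1: Finite dimensional quotients.}
Choose finite dimensional subspaces $F_1\subseteq F_2\subseteq\cdots$ of $X^*$
whose union $F$ is dense. Restriction to $F_n$ is a quotient map $\pi_n$ from
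$X=X^{**}$ onto $E_n:=F_n^*$, and $\|\pi_nx\|\uparrow\|x\|$ for all $x\in X$.

The space $F$ has a countable algebraic basis. So, discarding one null set, we may
assume that $Q_M^{1/2}\Phi^*x^*\in K$ for all $x^*\in F$, and we may choose
continuous versions
\[
z_t(x^*)=\int_0^t\Phi^*x^*\ud M,\qquad x^*\in F,
\]
which are linear in $x^*$ for every $(t,\omega)$. Then $Z^n_t:=z_t|_{F_n}$ is a
continuous local martingale in $E_n$. Define $R_n(\omega)\in\calL(K(\omega),E_n)$
by $R_n^*x^*=Q_M^{1/2}\Phi^*x^*$ for $x^*\in F_n$. By \eqref{eq:gammaR} and
\eqref{eq:bracket} we have $\Gamma_\infty(Z^n)=\|R_n\|_{\gamma(K,E_n)}$. The
restriction $E_{n+1}\to E_n$ is a contraction which takes $Z^{n+1}$ to $Z^n$ and
$R_{n+1}$ to $R_n$. Therefore, as $n\to\infty$,
\begin{align*}
(Z^n)^\star_\infty\ &\uparrow\ U:=\sup\{|z_t(x^*)|:t\geq0,\ x^*\in F,\
\|x^*\|\leq1\},\\
\Gamma_\infty(Z^n)\ &\uparrow\ \Gamma:=\sup_n\|R_n\|_{\gamma(K,E_n)} .
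\end{align*}
By monotone convergence, \eqref{eq:tail} holds for $(A,B)=(U,\Gamma)$ and for
$(A,B)=(\Gamma,U)$. Letting $u\to\infty$ and then $v\to\infty$, we obtain
\begin{equation}\label{eq:finite}
U<\infty\ \text{ a.s.}\quad\Longleftrightarrow\quad\Gamma<\infty\ \text{ a.s.}
\end{equation}
Next let $p>0$, take $q=p+1$ and $v=u$, and integrate \eqref{eq:tail} against
$pu^{p-1}\ud u$. Since $\int_0^\infty pu^{-2}(B\wedge u)^{p+1}\ud u=(p+1)B^p$, this
gives
\begin{equation}\label{eq:moments}
\E U^p\eqsim_{p,X}\E\Gamma^p .
\end{equation}

\smallskip
\textit{Step 2: Condition {\rm(3)} holds if and only if $\Gamma<\infty$ a.s.}
Assume (3). Off one null set, \eqref{eq:rep} holds for all $x^*\in F$, that is,
$R_n=\pi_nR$ for all $n$. Monotone convergence then shows that
\begin{equation}\label{eq:Gamma}
\Gamma=\|R\|_{\gamma(K,X)}<\infty\quad\text{a.s.}
\end{equation}
Conversely, fix $\omega$ with $\Gamma<\infty$. As $\|R_n\|\leq\Gamma$, we have
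\begin{equation}\label{eq:bounded}
\|Q_M^{1/2}\Phi^*x^*\|_K\leq\Gamma\|x^*\|
\end{equation}
for $x^*\in F$, and by Fatou's lemma for all $x^*\in X^*$. By reflexivity the map
$x^*\mapsto Q_M^{1/2}\Phi^*x^*$ is the adjoint of some $R\in\calL(K,X)$, and
$\pi_nR=R_n$. For an orthonormal basis $(e_k)$ of $K$, \eqref{eq:jensen} gives
\[
\E'\Big\|\sum_{k\leq m}\gamma_kRe_k\Big\|^2
=\sup_n\E'\Big\|\sum_{k\leq m}\gamma_kR_ne_k\Big\|^2\leq\Gamma^2 .
\]
These partial sums form an $L^2$-bounded martingale in a reflexive space, so they
converge in $L^2(\Omega';X)$. Hence $R\in\gamma(K,X)$.

\smallskip
\textit{Step 3: Condition {\rm(2)} holds if and only if $U<\infty$ a.s.}
Assume (2). Off one null set, $\lb\zeta(t),x^*\rb=z_t(x^*)$ for all $t\geq0$ and
$x^*\in F$. This determines $\zeta$ up to indistinguishability, and
\begin{equation}\label{eq:U}
U=\sup_{t\geq0}\|\zeta(t)\|<\infty\quad\text{a.s.}
\end{equation}
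Conversely, let $U<\infty$ a.s. On $\{U<\infty\}$ each functional $z_t$ extends to
an element $\zeta(t)\in X^{**}=X$ of norm at most $U$; elsewhere put $\zeta=0$. This
process is measurable by the Pettis theorem, and it satisfies the identity in (2)
for $x^*\in F$. Both sides of that identity are continuous maps from $X^*$ to
$L^0(\Omega;C_b(\R_+))$. For the left side this holds because $U<\infty$ a.s., and
for the right side by \eqref{eq:finite}, \eqref{eq:bounded} and \eqref{eq:homeo}.
So (2) holds.

By \eqref{eq:finite} we have now proved (2)$\Leftrightarrow$(3). The estimate
\eqref{eq:intro} follows from \eqref{eq:moments}, \eqref{eq:Gamma} and
\eqref{eq:U}.

\smallskip
\textit{Step 4: Conditions {\rm(1)} and {\rm(2)} are equivalent, with the same
$\zeta$.}
For elementary progressive $\Phi_n$ we have
$\lb\int_0^\cdot\Phi_n\ud M,x^*\rb=(\Phi_n^*x^*)\cdot M$. So if (ii) holds, then by
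\eqref{eq:homeo} condition (i) is equivalent to the identity in (2). This proves
(1)$\Rightarrow$(2). For the converse it remains to show that a process $\zeta$ as
in (2) belongs to the closure $\mathcal I$ of the elementary integrals in
$L^0(\Omega;C_b(\R_+;X))$. The linear space $\mathcal I$ is complete for uniform
convergence in probability. By Subsection \ref{subsec:scalar} it contains
$(\phi\cdot M)x$ for all $\phi\in\Lambda$ and $x\in X$.

Let $(x_j^*)$ be dense in the unit ball of $X^*$. Off a null set, all processes
$\lb\zeta,x_j^*\rb$ are continuous and start at zero. Fix $m\geq1$. Since the
filtration is right-continuous,
\[
\tau=\inf_j\,\inf\{t\geq0:|\lb\zeta(t),x_j^*\rb|>m\}
\]
is a stopping time. We have $\|\zeta^\tau\|\leq m$, and $\zeta^\tau=\zeta$ on
$\{\zeta^\star_\infty\leq m\}$. The probability of this event tends to one as
$m\to\infty$, so it is enough to prove that $\zeta^\tau\in\mathcal I$.

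For each $x^*\in X^*$ the process
$\lb\zeta^\tau,x^*\rb=(\one_{[0,\tau]}\Phi^*x^*)\cdot M$ is a bounded martingale.
Its quadratic variation is thus integrable, and it converges a.s.\ to an element of
$S_0$. Applying this to the $x_j^*$ and using reflexivity, we see that a.s.\
$\zeta^\tau(t)$ has a weak limit $\xi$ as $t\to\infty$. This limit is bounded by
$m$, it is strongly measurable by the Pettis theorem, and $\lb\xi,x^*\rb\in S_0$
for all $x^*\in X^*$.

Let $\varepsilon>0$. Proposition \ref{prop:proj} provides an $L^2$-bounded martingale
$Y=\sum_{i=1}^N(\phi_i\cdot M)x_i\in\mathcal I$ with
$\|Y_\infty-\xi\|_{L^2(\Omega;X)}\leq\varepsilon$. By right-continuity of the scalar
martingales involved, a.s.\ for all $t$ and $j$,
\[
|\lb Y_t-\zeta^\tau(t),x_j^*\rb|
=\big|\E\big(\lb Y_\infty-\xi,x_j^*\rb\,\big|\,\F_t\big)\big|
\leq\E\big(\|Y_\infty-\xi\|\,\big|\,\F_t\big).
\]
Taking the supremum over $j$ and $t$ and applying Doob's inequality, we get
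\[
\E\sup_{t\geq0}\|Y_t-\zeta^\tau(t)\|^2\leq4\varepsilon^2 .
\]
Hence $\zeta^\tau\in\mathcal I$, and the proof is complete.
\end{proof}

\end{document}
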